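# Counting occurrences of 132 in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generating function for permutations with exactly $r$ occurrences of 132 can be found in closed form in time $2^{O(r^{1/3})}$. The method of Mansour and Vainshtein requires a search through $S_{2r}$. The exponent $r^{1/3}$ is optimal for subtraction-free algorithms that allow weights on the entries. We also find the exact degrees of the two polynomials in the closed form, and prove both conjectures of Mansour and Vainshtein.

*Mathematics Subject Classification:* Primary 05A05, 05A15; Secondary 68Q25.

## 1. Introduction

An *occurrence* of 132 in $\pi\in S_n$ is a triple $i<j<k$ with $\pi(i)<\pi(k)<\pi(j)$. Let $N(\pi)$ be the number of occurrences, let $\psi_r(n)$ count the $\pi\in S_n$ with $N(\pi)=r$, and put $\Psi_r(x)=\sum_n\psi_r(n)x^n$. Thus $\Psi_0$ is the Catalan series $C(x)=\sum_n C_nx^n$.

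Noonan and Zeilberger [NZ] conjectured that sequences of this kind are $P$-recursive. Bóna [Bo] confirmed this for 132 by showing that
$$\Psi_r(x)=\tfrac12\left(P_r(x)+Q_r(x)(1-4x)^{1/2-r}\right),\qquad r\ge1,\tag{1}$$
for some polynomials $P_r,Q_r$; see [BHV] for another proof of algebraicity. Mansour and Vainshtein [MV] gave a recursion for $\Psi_r$ whose terms are found by examining all $(2r)!$ elements of $S_{2r}$, and carried it out for $r\le6$. They made two conjectures. The first is an inequality for their kernel permutations, and the second says that $P_r$ and $Q_r$, normalized as in (1), have integer coefficients.

Nakamura [Na] later gave an algorithm for $\psi_r(n)$ that is polynomial in $n$ for fixed $r$, with a degree that grows with $r$. It is exponential in $n$ when $r$ is unrestricted. Conway and Guttmann [CG] used decision diagrams, without a bound on the running time. From the data in [MV] they extrapolated a general formula for $\psi_r(n)$ and the degrees $\deg P_r=r$, $\deg Q_r=2r+1$. Recent work of Waite [W] concerns the order of growth in $n$ for other patterns. We know of no earlier bound on the cost of finding $\Psi_r$ that is subexponential in $r$.

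In this note we compute $\psi_r(n)$ in time $n^{O(1)}2^{O(r^{1/3})}$, and the closed form (1) in time $2^{O(r^{1/3})}$. The algorithm uses no subtraction and allows arbitrary weights on the entries, and in that setting it is optimal up to the constant in the exponent. We also prove that $P_r,Q_r\in\mathbb Z[x]$ and
$$\deg P_r=r,\qquad \deg Q_r=\lfloor 5r/2\rfloor-1 .$$
This confirms the first degree suggested in [CG] and corrects the second. The general formula for $\psi_r(n)$ follows, and the remaining conjecture of [MV] is proved in Section 4.

Several ingredients come from earlier work. Formula (2) below is due to Reifegerste [R]. Dynamic programming along a tree of shortest paths is a standard device for planar graphs [Ba, E]. The lattice path underlying our histories is the one used by Krattenthaler [K] and Fulmek [F].

## 2. Preliminary results

The *rank function* of $\pi\in S_n$ is defined on the *vertices* $(i,j)$, $0\le i,j\le n$, by
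$$u(i,j)=\#\{a\le i:\pi(a)\le j\}.$$
Let $[i,j]$ be the unit square with northeast corner $(i,j)$. Its *mixed difference* is
$$u(i,j)-u(i-1,j)-u(i,j-1)+u(i-1,j-1).$$
A function vanishing on the axes is a rank function if and only if all its mixed differences are 0 or 1 and $u(i,n)=u(n,i)=i$ for all $i$.

A *step* goes from a vertex to its left or lower neighbor. A step or a square is *flat* if $u$ is constant on it, and this constant is its *rank*. The down step from $(i,j)$ is flat when $\pi^{-1}(j)>i$, the left step is flat when $\pi(i)>j$, and $[i,j]$ is flat when both conditions hold. The rank of a flat square $[i,j]$ counts the occurrences that end with the entries $\pi(i),j$. Hence [R, Theorem 5.1]
$$N(\pi)=\text{the sum of the ranks of the flat squares}.\tag{2}$$

A *trace* at a vertex $p$ is a path of steps from $p$ to $(0,0)$ whose vertices carry nonnegative integer labels, equal to 0 on the axes. Its *length* is the sum of the ranks of its flat steps, where flatness and rank are read from the labels.

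Let $u$ be any nonnegative integer labeling of the vertices that vanishes on the axes. We define its *canonical trace* at $p$ recursively. On the axes there is only one trace. Elsewhere we apply the following *selection rule*: prefix $p$, labeled $u(p)$, to the canonical traces at its left and lower neighbors, and take the shorter result, going down in case of a tie. By induction, the canonical trace is a shortest path from $p$ to the origin, its tails are canonical, and it depends only on the labels weakly southwest of $p$.

Call a partition $\lambda_1\ge\lambda_2\ge\cdots$ *$r$-small* if $\sum_t t\lambda_t\le r$. The algorithm rests on the following observation.

**Lemma 1.** *Let $N(\pi)\le r$. In any canonical trace of the rank function of $\pi$, the positive ranks of the flat down steps form an $r$-small partition. The same holds for the flat left steps.*

*Proof.* Let these down steps start, in order, at $p_t=(i_t,j_t)$, and let their ranks be $\lambda_1\ge\lambda_2\ge\cdots$. The tail of the trace from $p_t$ is a shortest path, and its length is at least $\lambda_t+\lambda_{t+1}+\cdots$.

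Compare it with the path that goes from $p_t$ straight left and then down the axis. Since $\pi^{-1}(j_t)>i_t$, each flat left step of this path is the top side of a flat square in row $j_t$. So $\lambda_t+\lambda_{t+1}+\cdots$ is at most the total rank of the flat squares in row $j_t$. The rows $j_t$ are distinct, so summing over $t$ and using (2) gives $\sum_t t\lambda_t\le r$. For left steps, use columns. ∎

**Lemma 2.** *If a left step is immediately followed by a down step in a canonical trace of a rank function, then the down step is flat and the left step is not.*

*Proof.* The two steps go around a square. By the selection rule, the other route around this square is strictly longer.

Suppose the down step is not flat. The mixed difference is nonnegative, so neither vertical side is flat, and the two horizontal sides are both flat or both not flat. The bottom side has smaller labels than the top, so the other route is not longer, a contradiction. If both steps are flat, then the square is flat and the two routes have equal length, again a contradiction. ∎

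**Lemma 3.** *For $r\ge1$ one can list, in time $n^{O(1)}2^{O(r^{1/3})}$, a set $\mathcal T$ of at most $2(n+1)^4e^{20r^{1/3}}$ traces that contains all canonical traces of all $\pi\in S_n$ with $N(\pi)\le r$.*

*Proof.* Consider such a trace, starting at $p$ with label $h_0$. Let $\lambda$ and $\mu$ be the partitions of Lemma 1 for down and left steps. For $1\le h\le h_0$, exactly one step goes from label $h$ to label $h-1$; let $e_h$ be its direction. By Lemma 2, among the flat steps of a given rank the down steps come first. Hence the trace is determined by $p,h_0,\lambda,\mu$ and the directions $e_h$. The steps of rank 0 are forced, since the path ends at the origin.

Let $h_1>h_2>\cdots$ be the values of $h$ with $e_h\ne e_{h+1}$. If $e_{h+1}$ is left and $e_h$ is down, then Lemma 2 shows that $h$ is a part of $\lambda$. This is the case for exactly $t$ of the values $h_1,\dots,h_{2t}$, so $h_{2t+1}<h_{2t}\le\lambda_t$. Therefore $(h_2,h_4,\dots)$ and $(h_3,h_5,\dots)$ are $r$-small. The trace is thus encoded by $p,h_0,h_1,e_{h_0}$ and four $r$-small partitions. Let $\mathcal T$ consist of all traces that have such a code.

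A column of height $j$ in the diagram of $\lambda$ contributes $j(j+1)/2$ to $\sum t\lambda_t$. So for any $\tau>0$ the logarithm of the number of $r$-small partitions is at most
$$\tau r+\sum_{m\ge1}\frac1m\sum_{j\ge1}e^{-m\tau j^2/2}\le\tau r+\sum_{m\ge1}\frac1m\int_0^\infty e^{-m\tau y^2/2}\,dy\le\tau r+3.3\,\tau^{-1/2}.$$
For $\tau=r^{-2/3}$ this is less than $5r^{1/3}$. ∎

To control the closed form (1) we use a second description of permutations. A *history* starts from the empty word and performs $n$ pushes and $n$ pops. The pushes insert the letters $n,n-1,\dots,1$, in this order, anywhere in the word. A pop deletes the first letter. We require that a push immediately followed by a pop inserts at the front.

The popped letters form a permutation $\pi$, and every $\pi$ comes from exactly one history. Indeed, the word must list its letters in the order of $\pi$, and the requirement forces a pop exactly when the next letter of $\pi$ is present.

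After $i$ pops and $n-j$ pushes, the word consists of the entries northeast of the vertex $(i,j)$. These vertices form the *border* of the region $u=0$. That is, they are the vertices with $u(i,j)=0$ for which $(i+1,j+1)$ is outside the grid or has $u>0$.

A push *passes* the letters in front of the inserted letter. Each inversion in the word is created when its smaller letter passes its larger letter, and it lasts until the larger letter is popped. The *cost* of a push is the number of inversions among the letters behind the inserted letter. This counts the occurrences whose smallest entry is the inserted letter, so the total cost is $N(\pi)$.

Cut the history at every moment when the word is increasing, and call the pieces *moves*. A move is a single pop, a single front push of cost 0, or a *block*. A block begins with a push that is not at the front and ends with a pop. For example, the successive words for $\pi=35142$, grouped by moves, are
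$$5\ \mid\ 54,\ 354,\ 54,\ 4\ \mid\ 42,\ 142,\ 42,\ 2\ \mid\ \varnothing .$$

Letters present at the start of a block are *old*, and letters pushed during it are *new*. The block has *type* $(k,l,m,c)$ if it pops $k$ old letters, leaves $l$ new letters, pops $m$ new letters, and has cost $c$. We have $k,l,m\ge1$. Indeed, the first push passes an old letter, the last pop destroys an inversion whose smaller letter is new and remains, and the first pop removes the letter just pushed.

Inside a block the word always contains a new letter, so an old letter standing at the front has already been passed. Thus an old letter is popped in the block if and only if it is passed. Record each push by the number of letters it passes. Then the same blocks of type $(k,l,m,c)$ are available from every increasing word with at least $k$ letters. Moves can be concatenated freely, subject only to this condition on the length of the word.

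**Lemma 4.** (i) *Every block satisfies $k+l+m\le c+2$.*

(ii) *There are $C_c$ blocks of type $(1,1,c,c)$ for each $c\ge1$.*

(iii) *The types $(k,l,m,c)$ and $(l,k,m,c)$ have equally many blocks.*

*Proof.* (i) Let the block have $a$ front pushes and $b$ other pushes, so that $a+b=l+m$. Let $E$ be the set of inversions that appear during the block. Each of the $k$ old letters is passed for a first time. In addition, each non-front push after the first passes the front letter, which is new or already passed. Hence $|E|\ge k+b-1$.

A front push costs the number of inversions present. Every run of pushes ends with a front push, so each member of $E$ is present at some front push. Between two consecutive front pushes there are some pops followed by some non-front pushes. The word is not increasing after these pops, so the two front pushes share an inversion. Consequently
$$c\ge|E|+a-1\ge k+l+m-2 .$$

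(ii) Here equality holds throughout, so every non-front push passes exactly one letter and costs 0. Let $e$ be the old letter that is passed. It lies in an inversion for as long as it is present, so a push of cost 0 must pass $e$. Thus the letters behind $e$ stay increasing, the block ends when $e$ is popped, and $b=l=1$.

The block therefore consists of a push passing $e$, a nonempty Dyck word of front pushes and pops, and the pop of $e$. Each front push costs 1, and every Dyck word of semilength $c$ occurs.

(iii) Precede the block by $k$ single pushes and follow it by $l$ single pops. This identifies the blocks of type $(k,l,m,c)$ with certain permutations of size $k+l+m$ having $c$ occurrences. They are those whose moves have this form and in which no letter is both pushed and popped by single moves.

Passing from $\pi$ to $\pi^{-1}$ reflects and reverses the border, and exchanges the push and the pop of each entry. It preserves $N$ and the moments at which the word is increasing. So it exchanges $k$ and $l$. ∎

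Put $F=\sum_r\Psi_r(x)q^r$. Let $\mathcal A$ be the ring of series $a=\sum_ca_c(x)q^c$ with $a_c\in\mathbb Z[x]$ and $\deg a_c\le c$. The *top part* of $a$ is $a^*=\sum_c([x^c]a_c)\,w^c$.

**Theorem 1.** *There exist $P,H,\omega\in\mathcal A$ such that, with $\sigma=1-x\omega$,*
$$2xF=1+xP-H\sqrt{\sigma^2-4x}.\tag{3}$$
*Moreover, $x$ divides $H-1$, and*
$$H=1-xq+O(q^2),\qquad\omega=xq+O(q^2),\qquad\omega^*=w+2w^2+O(w^3),\qquad P^*=wC(w).$$

*Proof. Step 1: an auxiliary system.* Let $\alpha,\beta$ be indeterminates and write $x=\alpha\beta$. For a block $B$ of type $(k,l,m,c)$ put $W_B=\alpha^{l+m}\beta^{k+m}q^c$, and let $\Omega=\sum_BW_B/x$.

Let $\mathcal I$ be the set of integer series all of whose monomials $\alpha^a\beta^bq^c$ satisfy $1\le a,b\le c$. For $h\ge0$ define $\mathcal M_h\subset\mathcal I$ by the conditions
$$1\le a\le c-h,\qquad h+2\le b\le c .$$
By Lemma 4, $\Omega$ lies in $\mathcal I$, is symmetric in $\alpha,\beta$, and equals $xq+O(q^2)$.

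We claim that there are $d_h\in\mathcal M_h$ such that, with $\phi_h=1-\sum_{j\ge h}d_j$,
$$d_{h-1}=\frac\alpha\beta d_h+\sum_{B:\,k\le h}\frac{W_B}\beta(\phi_{h-k+l}-\phi_h)-\sum_{B:\,k>h}\frac{W_B}\beta\phi_h\qquad(h\ge1).\tag{4}$$

Suppose that $d_j\in\mathcal M_j$ for all $j$. By Lemma 4(i), the monomial $W_B/\beta=\alpha^a\beta^bq^c$ has $1\le a\le c+2-k$ and $k\le b\le c$. If $k>h$, it lies in $\mathcal M_{h-1}$. If $k\le h$, it multiplies $\mathcal M_{h-k+1}$ into $\mathcal M_{h-1}$, and $\phi_{h-k+l}-\phi_h\in\mathcal M_{h-k+1}$. Also $(\alpha/\beta)\mathcal M_h\subset\mathcal M_{h-1}$ and $\mathcal M_0\mathcal M_{h-1}\subset\mathcal M_{h-1}$. So the right side of (4) lies in $\mathcal M_{h-1}$.

The coefficient of $q^c$ on the right involves only that of $d_h$ and coefficients of lower powers of $q$, and it vanishes for $h>c$. We can therefore solve (4) by induction on $c$ and, for fixed $c$, by descending induction on $h$. This proves the claim.

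Put $\theta=d_0/\phi_0\in\mathcal M_0$, and define $K\in\mathcal I$ by
$$1+K=(1+\Omega+\theta-\theta/\beta)^{-1}.$$
Then $K=-xq+O(q^2)$.

*Step 2: specialization.* A symmetric integer polynomial of degree at most $c$ in each of $\alpha,\beta$ is an integer polynomial of total degree at most $c$ in $\alpha+\beta$ and $x$. Substitute $\alpha+\beta=1-x\omega$, where $\omega\in\mathcal A$. Since $q$, $qx$ and $q(1-x\omega)$ lie in $\mathcal A$, every symmetric series whose monomials satisfy $0\le a,b\le c$ becomes an element of $\mathcal A$.

In particular, $\omega\mapsto\Omega$ is a $q$-adic contraction of $\mathcal A$. Let $\omega=xq+O(q^2)$ be its fixed point, put $\sigma=1-x\omega$, and specialize
$$\alpha=\tfrac12\left(\sigma-\sqrt{\sigma^2-4x}\right),\qquad\beta=\tfrac12\left(\sigma+\sqrt{\sigma^2-4x}\right).$$
Then $\alpha\in x\mathbb Z[[x,q]]$, $\beta$ is a unit of $\mathbb Z[[x,q]]$, and
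$$\alpha+\beta+\sum_BW_B=1,\qquad(1-\alpha)(1-\beta)=x(1+\Omega).\tag{5}$$

*Step 3: counting histories.* Let $g_h$ count the sequences of moves that lead from an increasing word of length $h$ to the empty word, with $x$ marking pops and $q$ marking cost. Then $F=g_0$, and
$$g_0=1+g_1,\qquad g_h=g_{h+1}+xg_{h-1}+\sum_{B:\,k\le h}x^{k+m}q^cg_{h-k+l}\quad(h\ge1).$$
This system has only one solution with $g_h\in x^h\mathbb Z[[x,q]]$. Indeed, for the difference $\delta_h$ of two distinct solutions, choose $h$ minimizing $2\operatorname{ord}_x\delta_h-h$. Every term on the right of the equation for $\delta_h$ then has larger order than $\delta_h$, which is impossible.

By (4) and the first identity in (5), the series $g_h=\alpha^h\phi_h/(\phi_0-\alpha\phi_1)$ solve the system. Hence $1/F=1-\alpha-\alpha\theta$. Multiplying by $1-\beta$ and using the second identity in (5), we obtain
$$xF=(1-\beta)(1+K).$$

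*Step 4: the form (3).* Return to indeterminates. Put $G=(1-\beta)K/x$, and let a bar exchange $\alpha$ and $\beta$. The monomials of $G$ satisfy $0\le a,b\le c$. Hence $(G-\bar G)/(\alpha-\beta)$ is symmetric, and its monomials satisfy $0\le a,b\le c-1$. By Step 2, the series
$$P=\Omega+G+\bar G,\qquad H=1+x\,\frac{G-\bar G}{\alpha-\beta}$$
specialize to elements of $\mathcal A$. Step 3 now reads $2xF=1+xP+(\alpha-\beta)H$, which is (3). The statements about $H$ follow from its definition and from $K=-xq+O(q^2)$.

*Step 5: top parts.* Write $w=xq$. The series in Steps 1 and 4 lie in $\mathbb Z[\alpha^{-1},\beta^{-1}][[w]]$. Let $\chi$ be the homomorphism from this ring to $\mathbb Z[[w]]$ given by $\alpha^{-1}\mapsto-\omega^*$, $\beta^{-1}\mapsto0$, $w\mapsto w$.

It sends $1/x$ to 0 and $(\alpha+\beta)/x$ to $-\omega^*$. So on the symmetric series of Step 2 it gives the top part of the specialization. In particular $\chi(\Omega)=\omega^*$. Also $\chi(G)=\omega^*\chi(K)$ and $\chi(\bar G)=0$. Hence
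$$P^*=\omega^*\chi(1+K)=\frac{\omega^*}{1+\omega^*+\chi(\theta)}.$$

Equation (4) for $h=1$ can be written as
$$\alpha^{-1}d_0=\beta^{-1}d_1+\sum_{B:\,k=1}\frac{W_B}x\phi_l-\Omega\phi_1 .$$
For $k=1$, the map $\chi$ kills $W_B/x$ unless $m=c$, and $m=c$ forces $l=1$. By Lemma 4(ii) the surviving terms add up to $(C(w)-1)\chi(\phi_1)$. Applying $\chi$ and using $\phi_1=\phi_0(1+\theta)$, we get
$$\omega^*=(C(w)-1)(1+\chi(\theta)).$$
Since $\chi(\theta)=O(w^2)$, this gives $\omega^*=w+2w^2+O(w^3)$. It also gives $P^*=1-1/C(w)=wC(w)$. ∎

## 3. Main Theorem and explicit results

We state the recursion with weights. For a matrix $X=(x_{ij})$ put
$$\psi_r(n;X)=\sum_{\pi\in S_n,\ N(\pi)=r}\ \prod_ix_{i,\pi(i)}.$$
Give a labeled square $[i,j]$ the following *weight*:

- $x_{ij}$ if its mixed difference is 1;
- $q^h$ if it is flat of rank $h$;
- 1 if its mixed difference is 0 and it is not flat;
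- 0 otherwise.

By (2), the product of all these weights for the rank function of $\pi$ is $q^{N(\pi)}\prod_ix_{i,\pi(i)}$.

Fix $n$ and $r\ge1$, and take $\mathcal T$ from Lemma 3. Let $\gamma\in\mathcal T$ be a trace at $p$, and let $\gamma'$ be $\gamma$ with its first step removed. For a trace $\delta\in\mathcal T$ at the left or lower neighbor of $p$, we define $Z(\gamma,\delta)=Z(\delta,\gamma)$ recursively.

If $\delta=\gamma'$, put $Z(\gamma,\delta)=1$. Suppose instead that $\gamma'\in\mathcal T$, that $\gamma'$ and $\delta$ start at different vertices, and that the selection rule applied to $\gamma'$, $\delta$ and the first label of $\gamma$ produces $\gamma$. Then put
$$Z(\gamma,\delta)=\sum_\eta\operatorname{wt}(\gamma,\gamma',\delta,\eta)\,Z(\gamma',\eta)\,Z(\delta,\eta).\tag{6}$$
Here $\eta\in\mathcal T$ runs over the traces at $p-(1,1)$, and $\operatorname{wt}$ is the weight of the square whose corners carry the first labels of the four traces. In all other cases put $Z(\gamma,\delta)=0$.

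**Theorem 2.** *Let $p_0=(0,n),\dots,p_n=(n,n),\dots,p_{2n}=(n,0)$ be the vertices along the top and right sides of the grid. Then*
$$\sum_{s=0}^r\psi_s(n;X)q^s\equiv\sum_{\gamma_0,\dots,\gamma_{2n}}\ \prod_{t=1}^{2n}Z(\gamma_{t-1},\gamma_t)\pmod{q^{r+1}},\tag{7}$$
*where $\gamma_t\in\mathcal T$ runs over the traces at $p_t$ with first label $\min(t,2n-t)$. Consequently, $\psi_0(n;X),\dots,\psi_r(n;X)$ can be computed with $n^{O(1)}2^{O(r^{1/3})}$ additions and multiplications.*

*Proof.* Let $L$ be a lattice path going down and right from $(0,n)$ to $(n,0)$. Choose a trace $\gamma_v\in\mathcal T$ at every vertex $v$ of $L$. Consider the labelings of the vertices weakly below $L$ whose canonical traces all lie in $\mathcal T$ and equal $\gamma_v$ at each $v\in L$. Weight each labeling by the product of the weights of the squares below $L$. We claim that the total weight equals the product of $Z$ over the edges of $L$.

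If $L$ runs along the axes, both quantities are 1. Now add one square, with northeast corner $p$. Let $\gamma,\delta_1,\delta_2$ be the chosen traces at $p$ and at its two neighbors. One of the factors $Z(\gamma,\delta_1)$, $Z(\gamma,\delta_2)$ is the indicator that the corresponding $\delta_i$ equals $\gamma'$. Hence their product vanishes unless the selection rule produces $\gamma$ from $\delta_1,\delta_2$. In that case, by (6), it equals
$$\sum_\eta\operatorname{wt}(\gamma,\delta_1,\delta_2,\eta)\,Z(\delta_1,\eta)\,Z(\delta_2,\eta).$$
The total weight obeys the same recursion, as one sees by classifying labelings according to their canonical trace $\eta$ at $p-(1,1)$. The claim follows by induction.

Take $L=(p_0,\dots,p_{2n})$ and sum over the traces as in (7). The labelings of nonzero weight are the rank functions of those permutations whose canonical traces all lie in $\mathcal T$. By Lemma 3 these include every $\pi$ with $N(\pi)\le r$. The others contribute multiples of $q^{r+1}$. This proves (7).

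There are at most $|\mathcal T|^2$ values of $Z$, and each is a sum of at most $|\mathcal T|$ terms. The right side of (7) takes $2n$ matrix–vector multiplications. All polynomials in $q$ are truncated at degree $r$, so the bound follows from Lemma 3. ∎

We can now prove the main result.

**Theorem 3.** *For every $r\ge1$, formula (1) holds with $P_r,Q_r\in\mathbb Z[x]$, and:*

(i) *$P_r$ has degree $r$ and leading coefficient $C_{r-1}$;*

(ii) *$Q_r$ has degree $\lfloor5r/2\rfloor-1$, and its leading coefficient is $2C_{s-1}$ for $r=2s$ and $-3\binom{2s}s-16\binom{2s-2}{s-1}$ for $r=2s+1$, the last term being absent when $s=0$;*

(iii) *$Q_r(1/4)=-4\binom{1/2}r(-1/8)^r\ne0$;*

(iv) *$P_r$ and $Q_r$ can be computed in $2^{O(r^{1/3})}$ bit operations.*

*Proof.* By (3), formula (1) holds with
$$P_r=[q^r]P,\qquad Q_r=-\frac{(1-4x)^r}x\,[q^r]\;H\sqrt{1+\frac{\sigma^2-1}{1-4x}}\,.\tag{8}$$
Theorem 1 gives $P_r\in\mathbb Z[x]$ and (i). Both $H-1$ and $\sigma^2-1$ are divisible by $xq$, so $Q_r$ is a polynomial. Its coefficients are integers because
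$$Q_r=(2\Psi_r-P_r)(1-4x)^{r-1/2}\in\mathbb Z[[x]].$$
At $x=1/4$ only the $r$th term of the binomial series in (8) contributes. Since $\sigma^2-1=-2x^2q+O(q^2)$, we get (iii).

For (ii), put $x=t^2$ and $q=zt^{-3}$, and expand the coefficient of each power of $z$ at $t=\infty$. In an element of $\mathcal A$, the coefficient of $z^c$ is $O(t^{-c})$. So Theorem 1 gives
$$H=1-zt^{-1}+O(t^{-2}),\qquad\omega=zt^{-1}+2z^2t^{-2}+O(t^{-3}).$$
It follows that
$$\frac{\sigma^2-1}{1-4x}=-\frac{z^2}4+\left(\frac z2-z^3\right)t^{-1}+O(t^{-2}),$$
and hence
$$H\sqrt{1+\frac{\sigma^2-1}{1-4x}}=\sqrt{1-z^2/4}-\frac{3z+z^3}{4\sqrt{1-z^2/4}}\,t^{-1}+O(t^{-2}).$$
The first term is even in $z$, and all its even coefficients are nonzero. The second is odd, and all its odd coefficients are nonzero. Thus the coefficient of $q^r$ has exact degree $\lfloor3r/2\rfloor$ at $x=\infty$. Substituting into (8) gives the degree and the leading coefficient in (ii).

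For (iv), let $d=\lfloor5r/2\rfloor-1$ and write $Q_r=\sum_{j\le d}Q_{r,j}x^j$. For $n>r$, formula (1) gives
$$\psi_r(n)=\frac{4^n\,\Gamma(n-d+r-\frac12)}{2\,\Gamma(r-\frac12)\,n!}\,T(n),\tag{9}$$
where
$$T(n)=\sum_{j\le d}Q_{r,j}\,4^{-j}\,n(n-1)\cdots(n-j+1)\,\frac{\Gamma(n-j+r-\frac12)}{\Gamma(n-d+r-\frac12)}.$$
This is a polynomial in $n$ of degree at most $d$, so it is determined by its values at $n=r+1,\dots,r+d+1$. Hence the numbers $\psi_r(n)$ with $n\le7r/2$ determine the series (1). They also determine $P_r$ and $Q_r$, since $\sqrt{1-4x}$ is irrational.

Compute these numbers by Theorem 2 with all $x_{ij}=1$, working modulo $n!+1$. Then solve the resulting linear system for the coefficients of $P_r$ and $Q_r$. Its size is polynomial in $r$. ∎

The integrality statement in Theorem 3 is Conjecture 2 of [MV]. For $r=1,\dots,5$, part (ii) gives the degrees $1,4,6,9,11$ and the leading coefficients $-3,2,-22,2,-50$, in agreement with the polynomials listed in [MV]. The degree $2r+1$ suggested in [CG] is correct only for $r=4$ and $r=5$.

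The following formula was obtained in [MV] for $3\le r\le6$ and proposed for all $r$ in [CG].

**Corollary 1.** *For every $r\ge3$ there is a monic polynomial $R_r$ of degree $3r-3$ such that*
$$\psi_r(n)=R_r(n)\,\frac{(2n-3r)!}{n!\,r!\,(n-r-2)!}\qquad\text{for }n\ge3r/2 .$$

*Proof.* The coefficient of $n^d$ in $T$ is $Q_r(1/4)\ne0$, so $T$ has degree $d$. Put $e=\lceil3r/2\rceil\ge r+2$. By the duplication formula, $4^n\Gamma(n-d+r-\frac12)$ is a constant multiple of $(2n-3r)!/(n-e)!$. So (9) has the stated form, with $R_r$ proportional to $T(n)\,(n-r-2)!/(n-e)!$. This is a polynomial of degree $d+e-r-2=3r-3$.

By (9) and Theorem 3(iii),
$$\psi_r(n)\sim\frac{4^nn^{r-3/2}}{8^r\,r!\,\Gamma(1/2)}\qquad(n\to\infty).$$
Comparing this with Stirling's formula shows that $R_r$ is monic. ∎

## 4. Further results and open questions

The exponent in Theorem 2 cannot be lowered without using subtraction.

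**Theorem 4.** *Let $1\le r\le\binom n3$. Any circuit that computes $\psi_0(n;X),\dots,\psi_r(n;X)$ from the $x_{ij}$ and nonnegative constants by additions and multiplications has at least $2^{(6r)^{1/3}-1}$ multiplications.*

*Proof.* Let $m$ be the largest integer with $\binom m3\le r$. Then $3\le m\le n$ and $m^3>6r$. In the first $n-m$ rows of $X$, set $x_{i,n+1-i}=1$ and all other entries to 0. The surviving permutations consist of $n,n-1,\dots,m+1$ followed by an arbitrary element of $S_m$, and each has at most $\binom m3\le r$ occurrences.

Hence $\sum_{s\le r}\psi_s(n;X)$ becomes the permanent of a generic $m\times m$ matrix. Jerrum and Snir [JS] proved that a circuit of this kind for the permanent needs at least $m(2^{m-1}-1)$ multiplications. ∎

Histories also settle Conjecture 1 of [MV]. We recall the terms. A *kernel permutation* $\rho\in S_s$ is one whose entries are connected through its occurrences of 132. Its *cells* correspond to the vertices $(i,j)$ with $j<s$. A cell is *feasible* if a new entry placed there would form no occurrence with two entries of $\rho$. By [MV, Lemma 2], a feasible cell has no entry of $\rho$ to its southwest.

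**Theorem 5.** *A kernel permutation of size $s>1$ has at most $s$ feasible cells.*

*Proof.* Let $(i,j)$ be feasible. Then $u(i,j)=0$, and the entries to its northeast are increasing. If $i<s$ and $u(i+1,j+1)=0$, then $\rho(i+1)$ and $j+1$ would form an inversion to its northeast. So $(i,j)$ lies on the border, and the word there is increasing. Since $j<s$, some move ends at $(i,j)$. It therefore suffices to show that the history of $\rho$ has at most $s$ moves.

Every letter of $\rho$ lies in an occurrence. If it is the smallest letter of that occurrence, its push has positive cost. If it is the middle one in value, its push is not at the front. If it is the largest, the word is not increasing when it is popped. In each case its push or its pop belongs to a block.

Assign to each single move the letter that it pushes or pops. Assign to each block a letter that is both pushed and popped in it, which exists because $m\ge1$. By the previous paragraph, this assignment is injective. ∎

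The constants in Lemma 3 have not been optimized, and the algorithm has not been implemented. Theorem 4 concerns only the weighted, subtraction-free problem, so the following question remains open.

**Question 1.** *Can $\Psi_r(x)$ be computed in time $2^{o(r^{1/3})}$, or even in time polynomial in $r$?*

Since $N(\pi)\le\binom n3$, a positive answer would give the entire distribution of $N$ on $S_n$ in time $2^{o(n)}$. We know of no such algorithm.

Our proof of Lemma 1 depends on (2), which is specific to 132. This leaves the other class of patterns of length three.

**Question 2.** *Does the bound of Theorem 2 also hold for occurrences of 123?*
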